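\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\ass}{\mathrm{ass}}
\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{assu}[prop]{Assumption}

\title{Non-proper orbifold index and the maximal assembly map for lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
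Let $\Gamma$ be a lattice in a product $H\times Q$, where $H$ has property (T) and $\Gamma$ has dense image in $Q$. The action of $\Gamma$ on a proper cocompact $Q$-manifold is in general not proper. In Section 2 we show that an invariant Dirac operator nevertheless has an index in $K_0(C^*(\Gamma))$, and we extend Bunke's orbifold index theorem to it. In Section 3 we pair these indices with Fredholm representations and prove that they are independent. In Section 4 we apply this to the assembly map for the full group $C^*$-algebra. For a lattice in a linear semisimple Lie group without factors of type $SO(5,1)$ or $SO(7,1)$, this map is an isomorphism if and only if the lattice has the Haagerup property. Otherwise its cokernel has infinite rank. This happens even for a cocompact lattice all of whose Kazhdan subgroups are finite.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a countable group and $C^*(G)$ its full group $C^*$-algebra. A finite-dimensional unitary representation $(\rho,V_\rho)$ of $G$ induces a homomorphism $I_\rho:K_0(C^*(G))\to\Z$. If $D$ is an invariant Dirac operator on a proper cocompact $G$-manifold, then $I_\rho(\ass[D])$ is the index of the $\rho$-twisted operator on the quotient orbifold \cite[Theorem 2.2]{Bun}. Here
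$$\ass:K_*^G(\underline{E}G)\to K_*(C^*(G))$$
is the maximal assembly map. One may ask when orbifold index theory accounts for the whole target, that is, when $\ass$ is surjective.

Two answers are classical. If $G$ has the Haagerup property, then $\ass$ is an isomorphism \cite{HK}. On the other hand, an infinite subgroup with property (T) provides a Kazhdan projection \cite{AW}. Its class is detected by $I_1$ and lies in the kernel of
$$\lambda:K_0(C^*(G))\to K_0(C^*_r(G))\ .$$
So it is outside the image of $\ass$ whenever the Baum--Connes map $\lambda\circ\ass$ is injective, for example when $G$ is linear \cite{GHW}. These two answers do not cover all groups, not even all arithmetic ones. Cornulier \cite{Cor} exhibited lattices which do not have the Haagerup property and contain no infinite Kazhdan subgroup.

In this paper we construct further classes in the kernel of $\lambda$. They are indices of Dirac operators for isometric actions which are not proper. Let $\Gamma\subset H\times Q$ be a lattice with dense image in $Q$, where $H$ has property (T). Let $D$ be an invariant Dirac operator on a bundle $F$ over a proper cocompact $Q$-manifold $M$. We define
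$$\ind_\Gamma(D)\in K_0(C^*(\Gamma))\ .$$
Although $\Gamma$ may have dense orbits in $M$, Theorem \ref{orbi} shows that $I_\rho(\ind_\Gamma(D))$ is still the index of $D$ on $(C^\infty(M,F)\otimes V_\rho)^\Gamma$. For trivial $H$ this is Bunke's theorem. For non-compact $H$ the class $\ind_\Gamma(D)$ is annihilated by $\lambda$.

Theorem \ref{inj} concerns semisimple groups $Q$ with a maximal compact subgroup $K$ of the same rank. The indices of homogeneous operators on $Q/K$, twisted by finite-dimensional representations of $\Gamma$, then give an embedding
$$R(K)\otimes R(\Gamma)\hookrightarrow K_0(C^*(\Gamma))\ .$$

There are two main applications. Theorem \ref{example} gives an explicit cocompact lattice $\Gamma\subset SL_3(\C)\times SU(2,1)$ without infinite Kazhdan subgroups, and a class $\kappa\in K_0(C^*(\Gamma))$ with
$$\lambda(\kappa)=0\ ,\qquad I_\rho(\kappa)=\dim V_\rho^\Gamma\quad\mbox{for all }\rho\ .$$
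These are the identities which the Kazhdan projection would satisfy if $\Gamma$ had property (T). Thus Kazhdan subgroups are not the only obstruction to the surjectivity of $\ass$, even for linear groups and trivial coefficients. Theorem \ref{main} treats lattices in linear semisimple Lie groups without factors of type $SO(5,1)$ or $SO(7,1)$. For these, $\ass$ is an isomorphism exactly in the presence of the Haagerup property.

The representation theory which we use is known. The role of the $Q$-continuous representations of $\Gamma$ goes back to Margulis \cite{Mar}, Lubotzky--Zimmer \cite{LZ} and Bekka--Louvet \cite{BL}; see also Shalom \cite{Sha}. Cornulier \cite{Cor} developed it into the theory of resolutions and used it to find isolated points in the unitary dual of $\Gamma$. Subsection \ref{transfer} puts this mechanism in the form of a Hilbert module. The new points are the resulting index, its non-vanishing in $K$-theory, and the consequences for assembly.

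Two questions remain unsettled here. First, our method does not decide the two excluded real forms, for a reason explained at the end of the paper. Second, we do not decide whether $\ass$ is injective for all groups. The reduced assembly map is now known not to be injective in general \cite{OA}; see \cite{Yu} for the maximal map on related examples.

\section{Assembly for non-proper actions}

\subsection{Continuous vectors}

Throughout Sections 2 and 3 we make the following assumption.

\begin{assu}\label{ass}
$H$ and $Q$ are second countable locally compact groups, and $H$ has property (T). The group $\Gamma$ is a lattice in $L:=H\times Q$, and the projection $\Gamma\to Q$, $\gamma\mapsto\gamma_Q$, has dense image.
\end{assu}

The lattice need not be cocompact. Its existence implies that $H$ and $Q$ are unimodular. We choose Haar measures such that $L/\Gamma$ has volume one.

Let $(\pi,V)$ be a unitary representation of $\Gamma$. We call $v\in V$ continuous if there is a continuous map $o_v:Q\to V$ with $o_v(\gamma_Q)=\pi(\gamma)v$ for all $\gamma\in\Gamma$. By density, $o_v$ is unique and $\|o_v(q)\|=\|v\|$. Hence the continuous vectors form a closed $\Gamma$-invariant subspace $V^c$, and $\pi^c(q)v:=o_v(q)$ is a unitary representation of $Q$ on $V^c$.

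Let $\Ind\,V$ be the Hilbert space of measurable $f:L\to V$ with $f(x\gamma)=\pi(\gamma)^{-1}f(x)$ and $\int_{L/\Gamma}\|f\|^2<\infty$. The group $L$ acts on it by left translations. The next lemma is standard, compare \cite{Mar,Sha}.

\begin{lem}\label{cont}
The map $v\mapsto f_v$, $f_v(h,q):=\pi^c(q)^{-1}v$, is a $Q$-equivariant unitary isomorphism $V^c\to(\Ind\,V)^H$.
\end{lem}
\proof
The map is equivariant and isometric, so it suffices to show that its range is dense. An element of $(\Ind\,V)^H$ is a locally square integrable function of $q$ alone. Convolution with $C_c(Q)$ shows that the continuous functions are dense in this space. A continuous $f$ satisfies $f(q\gamma_Q)=\pi(\gamma)^{-1}f(q)$ everywhere. So $v:=f(1)$ is a continuous vector with $o_v(q)=f(q^{-1})$, and $f=f_v$.
\hB

\subsection{The transfer}\label{transfer}

Let $\cE$ be the Hilbert $C^*(\Gamma)$-module obtained by completing $C_c(L)$, where
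$$(a\gamma)(x):=a(x\gamma^{-1})\ ,\qquad \langle a,b\rangle(\gamma):=\int_L\overline{a(x)}\,b(x\gamma)\,dx\ .$$
We identify $\cE\otimes_\pi V$ with $\Ind\,V$ by $(a\otimes v)(x)=\sum_{\gamma}a(x\gamma)\pi(\gamma)v$. The group $L$ acts on $\cE$ by translations, and $C_0(L/\Gamma)$ acts by multiplication. By Green's imprimitivity theorem \cite{Gre}, these actions identify the full crossed product $C^*(L,C_0(L/\Gamma))$ with the compact operators on $\cE$.

Let $p\in C^*(H)$ be the Kazhdan projection. In every unitary representation of $H$ it is the projection onto the invariant vectors. We set
$$\cJ:=p\,\cE\ .$$
This module carries an action of $C^*(Q)$. Lemma \ref{cont} gives an isomorphism of $Q$-representations
\begin{equation}\label{fibre}
\cJ\otimes_\pi V\cong V^c\ .
\end{equation}

\begin{lem}\label{compact}
The algebra $C^*(Q)$ acts on $\cJ$ by compact operators.
\end{lem}
\proof
Let $b\in C^*(Q)$. Then $pb\in C^*(L)$, so $\phi\,pb$ is compact on $\cE$ for every $\phi\in C_c(L/\Gamma)$. The function $\|f_v\|$ is constant, and hence
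$$\|(1-\phi)f_v\|=\|1-\phi\|_{L^2(L/\Gamma)}\|v\|\ .$$
Applying this to a faithful representation of $C^*(\Gamma)$, we get $\|(1-\phi)p\|\le\|1-\phi\|_{L^2(L/\Gamma)}$ on $\cE$. Since $L/\Gamma$ has finite volume, the right-hand side can be made arbitrarily small. Therefore $pb$ is compact.
\hB

Thus $(\cJ,0)$ is a Kasparov module. The product with its class in $KK(C^*(Q),C^*(\Gamma))$ defines the transfer
$$J:K_0(C^*(Q))\to K_0(C^*(\Gamma))\ .$$

\begin{lem}\label{red}
If $H$ is not compact, then $\lambda\circ J=0$.
\end{lem}
\proof
The representation $\Ind\,\ell^2(\Gamma)\cong L^2(L)$ has no non-zero $H$-invariant vector. Hence $\cJ\otimes_{C^*(\Gamma)}\ell^2(\Gamma)=0$. Since $C^*_r(\Gamma)$ acts faithfully on $\ell^2(\Gamma)$, we conclude that $\cJ\otimes_{C^*(\Gamma)}C^*_r(\Gamma)=0$.
\hB

\subsection{Descent and Fredholm representations}

We use equivariant $KK$-theory \cite{Kas}. Let $S$ be a second countable locally compact group, and let $j^S$ be the descent homomorphism for full crossed products. A class $E\in KK^S(\C,\C)$ is given by a graded unitary representation $V$ with an odd Fredholm operator $T$. It acts on $K_0(C^*(S))$ by $x\cdot E:=x\otimes_{C^*(S)}j^S(E)$. We put
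$$\langle x,E\rangle:=I_1(x\cdot E)\in\Z\ .$$
This is the pairing of $x$ with $(V,T)$, considered as a Fredholm module over $C^*(S)$. In particular $\langle x,\rho\rangle=I_\rho(x)$ for a finite-dimensional unitary representation $\rho$. Since descent is multiplicative, we have
\begin{equation}\label{module}
\langle x\cdot E,E'\rangle=\langle x,E\otimes E'\rangle\ .
\end{equation}

\begin{prop}\label{pair}
Let $x\in K_0(C^*(Q))$ and $E\in KK^Q(\C,\C)$. Let $\rho$ be a finite-dimensional unitary representation of $\Gamma$. Then
$$\langle J(x),\rho\otimes E_{|\Gamma}\rangle=\langle x,\rho^c\otimes E\rangle\ .$$
\end{prop}
\proof
Represent $E$ by $(\pi,V,T)$, and write $\rho=\rho^c\oplus\rho'$. Then $\rho'$ has no non-zero continuous vector. Since $V$ is a representation of $L$ on which $H$ acts trivially,
$$(\Ind(V_{\rho'}\otimes V))^H\cong(\Ind\,V_{\rho'})^H\otimes V=0\ .$$
So $\rho'$ contributes nothing. After absorbing $\rho^c$ into $E$ we may assume that $\rho=1$.

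We have $V^c=V$. By (\ref{fibre}), the Kasparov product of $(\cJ,0)$ with $(V,T)$ lives on $V$ with its given action of $C^*(Q)$. The operator of the first factor is zero. It is therefore enough to show that $T$ is a $T$-connection, which means that $T$ commutes modulo compact operators with
$$\theta_\xi:V\to\cJ\otimes_\pi V\cong V\ ,\qquad v\mapsto\xi\otimes v\ ,$$
and with $\theta_\xi^*$, for a dense set of $\xi\in\cJ$. Take $\xi=pa$ with $a\in C_c(L)$. Unfolding the integral over $L/\Gamma$ gives
$$\langle f_w,a\otimes v\rangle=\int_L a(h,q)\,\langle w,\pi(q)v\rangle\,dh\,dq\qquad(v,w\in V)\ .$$
Hence $\theta_\xi=\pi(a^\flat)$, where $a^\flat(q):=\int_Ha(h,q)\,dh$ belongs to $C_c(Q)$. All of $\pi(C_c(Q))$ commutes with $T$ modulo compact operators.
\hB

\subsection{Index and invariant sections}

Let $Q$ act properly, cocompactly and isometrically on a Riemannian manifold $M$. Let $F\to M$ be a $Q$-equivariant $\Z/2\Z$-graded Dirac bundle with Dirac operator $D$. The class $[D]\in KK^Q(C_0(M),\C)$ is represented by $L^2(M,F)$ with the operator $\cF:=D(1+D^2)^{-1/2}$.

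We choose a non-negative $\chi\in C_c^\infty(M)$ with $\int_Q(q\chi)^2dq=1$. Then $P(q):=\chi\cdot q\chi$ is a projection in $C^*(Q,C_0(M))$, and
$$\ass_Q[D]:=[P]\otimes j^Q[D]\in K_0(C^*(Q))\ .$$
The multiplicativity of descent implies that
\begin{equation}\label{linear}
\langle\ass_Q[D],E\rangle=I_1(\ass_Q([D]\otimes E))\qquad\mbox{for } E\in KK^Q(\C,\C)\ .
\end{equation}

\begin{ddd}
We define $\ind_\Gamma(D):=J(\ass_Q[D])\in K_0(C^*(\Gamma))$.
\end{ddd}

We write $\dim_s$ for the difference of the dimensions of the even and odd parts of a graded vector space. The following lemma is \cite[Theorem 2.2]{Bun} for discrete $Q$. For $Spin^c$-Dirac operators it is due to Mathai, Zhang and Bunke \cite{MZ}. We include a proof, which follows the method of \cite{Bun}.

\begin{lem}\label{inv}
The kernel of $D$ on $C^\infty(M,F)^Q$ is finite-dimensional, and its superdimension equals $I_1(\ass_Q[D])$.
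\end{lem}
\proof
Let $\cH$ be the space of invariant, locally square integrable sections with the norm $\|\chi s\|$. The isometry $U:\cH\to L^2(M,F)$, $Us:=\chi s$, has adjoint $U^*\xi=\int_Qq(\chi\xi)\,dq$. The projection $P$ acts on $L^2(M,F)$ as $UU^*$. By definition, $I_1(\ass_Q[D])$ is the graded index of $P\cF P$ on the range of $P$.

The function $q\mapsto\chi\cdot q\chi$ has compact support, and $D$ commutes with $Q$. So $P$ preserves the domain of $D$, and $[D,P]$ is bounded. Hence $D':=PDP+(1-P)D(1-P)$ is a bounded self-adjoint perturbation of $D$. Sections in the range of $P$ are supported in the support of $\chi$. By Rellich's lemma, $(D'-z)^{-1}P$ is compact for $z\notin\R$. With $\cF':=D'(1+D'^2)^{-1/2}$ and $\mu:=\sqrt{1+t^2}$ we have
$$(\cF-\cF')P=\frac1\pi\sum_{\pm}\int_0^\infty(D\pm i\mu)^{-1}(D'-D)(D'\pm i\mu)^{-1}P\,dt\ .$$
The integral converges in norm, so this operator is compact. The index in question is therefore $\dim_s\ker(U^*DU)$.

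Differentiating $\int_Q(q\chi)^2dq=1$ shows that $U^*DUs=Ds$. By elliptic regularity, the kernel of $U^*DU$ consists of the smooth invariant solutions of $Ds=0$.
\hB

The group $\Gamma$ acts on $M$ and $F$ through $Q$. For a finite-dimensional unitary representation $\rho$ of $\Gamma$, let $\bar D_\rho$ be the restriction of $D\otimes1$ to $(C^\infty(M,F)\otimes V_\rho)^\Gamma$.

\begin{theorem}\label{orbi}
The kernel of $\bar D_\rho$ is finite-dimensional, and
$$I_\rho(\ind_\Gamma(D))=\dim_s\ker\bar D_\rho\ .$$
\end{theorem}
\proof
Let $s$ be a $\Gamma$-invariant section of $F\otimes V_\rho$. For $x\in M$ and $\ell\in F_x^*$ put $v:=(\ell\otimes1)s(x)$. Invariance gives
$$\rho(\gamma)v=(\ell\circ\gamma_Q^{-1}\otimes1)\,s(\gamma_Qx)\ .$$
The right-hand side extends continuously to $Q$, so $v\in V_\rho^c$. Since $\Gamma$ has dense image in $Q$, it follows that
$$(C^\infty(M,F)\otimes V_\rho)^\Gamma=C^\infty(M,F\otimes V_\rho^c)^Q\ .$$
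Proposition \ref{pair} and (\ref{linear}) give $I_\rho(\ind_\Gamma(D))=I_1(\ass_Q([D]\otimes\rho^c))$. We now apply Lemma \ref{inv} to the Dirac bundle $F\otimes V_\rho^c$.
\hB

\section{Homogeneous operators}

\subsection{An index formula}

In this section $Q$ is a connected Lie group, possibly trivial. Let $K$ be a maximal compact subgroup and $M:=Q/K$ with an invariant metric. Let $\fp$ be the tangent space at the base point. For a finite-dimensional unitary representation $W$ of $K$, let $D_W$ be the operator $d+d^*$ twisted by the bundle $Q\times_KW$ with an invariant metric connection. We grade forms by the parity of their degree. By linearity we obtain $[D_W]$ and $\ind_\Gamma(D_W)$ for all $W$ in the representation ring $R(K)$. We write $\theta_W$ for the character of $W$.

\begin{prop}\label{formula}
For $W\in R(K)$ and $E\in KK^Q(\C,\C)$ we have
$$\langle\ind_\Gamma(D_W),E_{|\Gamma}\rangle=\int_K\det(1-k_{|\fp})\,\theta_W(k)\,\theta_{E_{|K}}(k)\,dk\ ,$$
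where $E_{|K}\in KK^K(\C,\C)=R(K)$ and $dk$ is the normalized Haar measure.
\end{prop}
\proof
By Proposition \ref{pair} and (\ref{linear}), the left-hand side is $I_1(\ass_Q([D_W]\otimes E))$. The class $1_{C_0(Q/K)}\otimes E$ is induced from $E_{|K}$, see \cite[Section 3]{Kas}. So it is the class of the virtual bundle $Q\times_KE_{|K}$, and
$$[D_W]\otimes E=[D_{W\otimes E_{|K}}]\ .$$
We may therefore assume that $E=1$ and that $W$ is a representation.

The invariant sections now form the finite-dimensional space $(\Lambda^*\fp^*\otimes W)^K$. On this space $D_W$ is odd and symmetric, so its kernel has the same superdimension as the whole space. The character of $\Lambda^{ev}\fp^*-\Lambda^{odd}\fp^*$ is $\det(1-k_{|\fp})$. The formula now follows from Lemma \ref{inv}.
\hB

We set
$$e(Q):=\int_K\det(1-k_{|\fp})\,dk\ .$$
Since $K$ acts orthogonally on $\fp$, the integrand is non-negative. Hence $e(Q)>0$ if and only if some element of $K$ fixes no non-zero vector of $\fp$. This holds for the trivial group. For a semisimple group with finite centre it holds if $K$ and $Q$ have the same rank, by a generic choice of an element of a maximal torus. In particular it holds for products of groups with finite centre which are locally isomorphic to $SU(n,1)$ or $SO(2n,1)$.

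\subsection{Independence}

Let $R(\Gamma)$ be the free abelian group on the classes of irreducible finite-dimensional unitary representations of $\Gamma$.

\begin{theorem}\label{inj}
Assume that $Q$ is semisimple with finite centre and without compact factors, and that $K$ and $Q$ have the same rank. Then
$$R(K)\otimes R(\Gamma)\to K_0(C^*(\Gamma))\ ,\qquad W\otimes\sigma\mapsto\ind_\Gamma(D_W)\cdot\sigma\ ,$$
is injective. If $H$ is not compact, then its image lies in the kernel of $\lambda$.
\end{theorem}
\proof
Let $x=\sum_\sigma\ind_\Gamma(D_{W_\sigma})\cdot\sigma$ be a finite sum over distinct irreducible representations, and suppose that $W_\tau\ne0$. The restriction $KK^Q(\C,\C)\to R(K)$ is surjective \cite[5.7]{Kas}. Choose $E$ with $E_{|K}=\overline{W_\tau}$.

Every finite-dimensional unitary representation of $Q$ is trivial. Hence $(\sigma\otimes\bar\tau)^c$ is the space of $\Gamma$-invariant vectors. It is one-dimensional for $\sigma=\tau$ and zero otherwise. By (\ref{module}) and Propositions \ref{pair} and \ref{formula},
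$$\langle x,\bar\tau\otimes E_{|\Gamma}\rangle=\int_K\det(1-k_{|\fp})\,|\theta_{W_\tau}(k)|^2\,dk\ .$$
The two factors of the integrand are non-negative real analytic functions on the connected group $K$, and neither vanishes identically. So the integral is positive and $x\ne0$.

Twisting by $\sigma$ is also defined on $K_0(C^*_r(\Gamma))$ and commutes with $\lambda$. The last assertion therefore follows from Lemma \ref{red}.
\hB

\section{The maximal assembly map}

\subsection{The cokernel}

\begin{theorem}\label{coker}
Let $G$ be a countable group for which $\lambda\circ\ass$ is rationally injective in degree zero. Suppose that $G$ has a subgroup $\Gamma$ as in Assumption \ref{ass}, where $H$ is not compact and $Q$ is a connected Lie group with $e(Q)>0$. Then the cokernel of
$$\ass:K_0^G(\underline{E}G)\to K_0(C^*(G))$$
has positive rank. If $G$ is residually finite, then it has infinite rank.
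\end{theorem}
\proof
By the injectivity assumption, the image of $\ass$ meets $\ker\lambda$ in a torsion group. So it suffices to bound the rank of $\ker\lambda$ from below.

Let $\Gamma'\subset\Gamma$ have finite index. Since $Q$ is connected, $\Gamma'$ again satisfies Assumption \ref{ass}. Let $x(\Gamma')\in K_0(C^*(G))$ be the image of $\ind_{\Gamma'}(D_1)$, where $D_1$ is the untwisted operator $d+d^*$. The map $C^*(\Gamma')\to C^*_r(G)$ factors through $C^*_r(\Gamma')$. Hence $x(\Gamma')\in\ker\lambda$ by Lemma \ref{red}.

Let $\rho$ be a finite-dimensional unitary representation of $G$ with finite image. The connected group $Q$ acts trivially on the continuous vectors of $\rho_{|\Gamma'}$. So these are exactly the $\Gamma'$-invariant vectors, and Propositions \ref{pair} and \ref{formula} give
\begin{equation}\label{mult}
I_\rho(x(\Gamma'))=e(Q)\dim V_\rho^{\Gamma'}\ .
\end{equation}
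For $\rho=1$ this shows that $x(\Gamma)$ has infinite order.

Now let $G$ be residually finite. The group $\Gamma$ is infinite since $H$ is not compact. So there are normal subgroups $G_1\supset G_2\supset\dots$ of finite index in $G$ such that the indices $a_n:=[\Gamma:\Gamma_n]$ of $\Gamma_n:=\Gamma\cap G_n$ strictly increase. For $\rho_m:=\C[G/G_m]$, formula (\ref{mult}) becomes
$$I_{\rho_m}(x(\Gamma_n))=\frac{e(Q)\,[G:G_m]}{a_m}\,\min(a_n,a_m)\ .$$
The matrix $(\min(a_n,a_m))_{n,m\le N}$ has determinant $a_1\prod_{n=2}^N(a_n-a_{n-1})\ne0$. Hence the classes $x(\Gamma_n)$ are linearly independent.
\hB

A finitely generated linear group is residually finite, and its Baum--Connes map is injective \cite{GHW}. For such a group only the existence of $\Gamma$ has to be checked. An infinite Kazhdan subgroup is the special case $H=\Gamma$, $Q=1$.

\subsection{A Kazhdan class without Kazhdan subgroups}

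Let $\alpha:=\sqrt[4]{2}>0$. We consider the hermitian form
$$h(z):=|z_1|^2+|z_2|^2-\alpha|z_3|^2$$
on $\C^3$ and the group
$$\Gamma_0:=SU(h)\cap SL_3(\Z[i,\alpha])\ .$$
It is of the kind considered in \cite{Cor}, where the first assertion below was observed.

\begin{theorem}\label{example}
Let $\Gamma\subset\Gamma_0$ be a subgroup of finite index.
\begin{enumerate}
\item Every subgroup of $\Gamma$ with property (T) is finite.
\item There is a class $\kappa\in K_0(C^*(\Gamma))$ such that $\lambda(\kappa)=0$ and $I_\rho(\kappa)=\dim V_\rho^\Gamma$ for every finite-dimensional unitary representation $\rho$.
\item The cokernel of $\ass:K_0^\Gamma(\underline{E}\Gamma)\to K_0(C^*(\Gamma))$ has infinite rank.
\end{enumerate}
\end{theorem}
\proof
The field $\Q(\alpha)$ has two real places and one complex place. At these places the special unitary group of $h$ becomes $SU(2,1)$, $SU(3)$ and $SL_3(\C)$. By the theorem of Borel and Harish-Chandra, $\Gamma$ is a lattice in the product of these groups. It is cocompact since one factor is compact. Omitting that factor, we obtain an irreducible cocompact lattice in $H\times Q$ with $H=SL_3(\C)$ and $Q=SU(h)\cong SU(2,1)$. By irreducibility, Assumption \ref{ass} holds.

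Let $\Lambda\subset\Gamma$ have property (T). Since $Q$ has the Haagerup property \cite{CCJJV}, the subgroup $\Lambda$ of $Q$ is relatively compact. It is therefore conjugate into $K\cong U(2)$. Countable subgroups of $GL_2(\C)$ have the Haagerup property \cite{GHW}, so $\Lambda$ is finite.

Let $D$ be the Dolbeault--Dirac operator on the complex hyperbolic plane $Q/K$, and put $\kappa:=\ind_\Gamma(D)$. Then $\lambda(\kappa)=0$ by Lemma \ref{red}. The centre of $K$ acts by a non-trivial character on the $(0,q)$-covectors at the base point for $q=1,2$. So the only $Q$-invariant $(0,*)$-forms are the constants, and Lemma \ref{inv} gives $I_1(\ass_Q[D])=1$. Since $V_\rho^c=V_\rho^\Gamma$, Proposition \ref{pair} yields the formula for $I_\rho(\kappa)$.

The last assertion follows from Theorem \ref{coker}.
\hB

If $\Gamma$ is torsion-free, it is the fundamental group of a closed aspherical locally symmetric manifold of dimension $12$. The source of the assembly map is then finitely generated, while the target has infinite rank.

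\subsection{Lattices in semisimple groups}

Theorem \ref{coker} does not apply directly when $Q$ has a factor $SO(2n-1,1)$. For $n\ge5$ we use a subgroup instead. By a Kazhdan factor we mean a non-compact simple factor with property (T).

\begin{lem}\label{odd}
Let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group with trivial centre and without compact factors. Suppose that this group has a Kazhdan factor, and a factor locally isomorphic to $SO(2n-1,1)$ with $n\ge2$. Then $n\ge3$. If $n\ge5$, then $\Gamma$ has an infinite subgroup with property (T).
\end{lem}
\proof
The real rank is at least two. By Margulis' arithmeticity theorem \cite{Mar}, $\Gamma$ is, up to commensurability and finite kernels, an arithmetic subgroup of an absolutely simple group $\mathbf G$ over a number field $k$. The simple factors are locally isomorphic to the non-compact groups $\mathbf G(k_v)$, where $v$ is archimedean. For $n=2$ the type of $\mathbf G$ would be $A_1$, and there would be no Kazhdan factor.

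Let $n\ge5$. Then $\mathbf G$ has type $D_n$. Hence it is isogenous to the special unitary group of a non-degenerate skew-hermitian form on $B^n$, where $B$ is a quaternion algebra over $k$, possibly split \cite[Section 2.3]{PR}. Over a completion which splits $B$, a free skew-hermitian module of rank $r$ corresponds to a quadratic space of dimension $2r$. For each archimedean $v$ we choose a non-degenerate free submodule $W_v\subset B_v^n$ of rank four as follows.
\begin{itemize}
\item If $v$ is complex, any choice gives $SU(W_v)=SO_8(\C)$.
\item If $v$ is real and $B_v$ is a division algebra, any choice gives $SU(W_v)=SO^*(8)$.
\item Otherwise $B_v^n$ corresponds to a real quadratic space. Up to sign it has signature $(a,b)$ with $a\ge b$ and $a+b=2n\ge10$. If $b\le1$, we take $W_v$ of signature $(8,0)$. If $b\ge2$ and $a\ge6$, we take signature $(6,2)$. In the remaining case $a=b=5$ we take signature $(4,4)$.
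\end{itemize}
Each $SU(W_v)$ is compact, or has a simple Lie algebra of real rank at least two. So it has property (T). At a place corresponding to a Kazhdan factor it is not compact.

The space $B^n$ is dense in $\prod_{v|\infty}B_v^n$, and the isometry type of a non-degenerate form is stable under small perturbations. Approximating bases of the $W_v$, we find a non-degenerate $W\subset B^n$ of rank four with the chosen type at every archimedean place. An arithmetic subgroup of $SU(W)$ is a lattice in the non-compact Kazhdan group $\prod_{v|\infty}SU(W_v)$. So it is infinite and has property (T). A subgroup of finite index in it maps to $\Gamma$ with finite kernel.
\hB

\begin{theorem}\label{main}
Let $G$ be a lattice in a connected linear semisimple Lie group which has no simple factor locally isomorphic to $SO(5,1)$ or $SO(7,1)$. The following are equivalent.
\begin{enumerate}
\item The map $\ass:K_*^G(\underline{E}G)\to K_*(C^*(G))$ is an isomorphism.
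\item Its cokernel in degree zero has finite rank.
\item Every non-compact simple factor is locally isomorphic to some $SO(n,1)$ or $SU(n,1)$.
\item The group $G$ has the Haagerup property.
\end{enumerate}
\end{theorem}
\proof
The implication $3\Rightarrow4$ is in \cite{CCJJV}, and $4\Rightarrow1$ is the theorem of Higson and Kasparov \cite{HK}. The implication $1\Rightarrow2$ is clear.

Suppose that 3 fails. By the theorems of Kazhdan and Kostant \cite{BHV}, there is a Kazhdan factor. The group $G$ is finitely generated and linear, so it has a torsion-free subgroup of finite index. This subgroup embeds as a lattice into the product of the non-compact adjoint simple factors. It contains a product of irreducible lattices with finite index. Hence $G$ contains a group $\Gamma$ which is an irreducible lattice in $H\times Q$, where $H$ is a non-empty product of Kazhdan factors and $Q$ is a possibly empty product of groups locally isomorphic to $SO(n,1)$ or $SU(n,1)$. By irreducibility, $\Gamma$ has dense image in $Q$.

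If $Q$ has no factor locally isomorphic to a group $SO(2n-1,1)$, then $e(Q)>0$, and Theorem \ref{coker} shows that 2 fails. If it has such a factor, then $n\ge5$ by Lemma \ref{odd} and our hypothesis. The same lemma provides an infinite Kazhdan subgroup of $G$. Theorem \ref{coker}, applied to this subgroup with trivial $Q$, again shows that 2 fails.
\hB

The hypothesis was used only for irreducible lattices in which a Kazhdan factor occurs together with $SO(5,1)$ or $SO(7,1)$. In that situation $\det(1-k_{|\fp})$ vanishes identically, so every pairing in Proposition \ref{formula} is zero. The construction of Lemma \ref{odd} is not available either. We do not know whether $\ass$ can be an isomorphism for such a lattice.

\end{document}
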